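\documentclass{optica-article}
\journal{opticajournal}
\articletype{Research Article}
\usepackage{booktabs}
\usepackage{physics}

\begin{document}

\title{Sorting complete sets of mutually unbiased bases with a multi-output quantum pulse gate and linearly many pump bins}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract*}
We show theoretically that a multi-output quantum pulse gate can sort frequency-bin qudits in all $d+1$ mutually unbiased bases with a pump that grows linearly with the dimension $d$. Earlier schemes either need $d^2$ pump bins or miss one basis. In prime dimensions, one static phase mask gives the complete set with the minimum of $2d-1$ pump bins. When $d$ is the square of a prime, fewer than $4d$ bins suffice without a mask, and in every prime-power dimension we need at most $d^{1.585}$. We also show that pump shaping alone makes the existing linear scheme tomographically complete in every dimension, with a mean squared error within 30\% of the optimum for linear reconstruction.
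\end{abstract*}

\section{Introduction}
High-dimensional encodings let one photon carry several bits and improve the noise tolerance of quantum key distribution (QKD) \cite{sheridan10}. To use them fully, a receiver must measure in many bases. The reference choice is a complete set of $d+1$ mutually unbiased bases (MUBs), which exists whenever $d$ is a prime power \cite{wootters89} and is optimal for linear state tomography \cite{scott06}.

Temporal modes, and frequency bins in particular, provide large alphabets in a single optical fiber \cite{brecht15}. Their superpositions, however, overlap in both time and frequency. Measuring them calls for a mode-sorter, which sends all $d$ elements of a chosen basis to different outputs in the same shot. Such a device is scalable only if the number of controls needed to change the basis grows slowly with $d$.

Several approaches have been explored. Modulators in the signal path, combined with gratings \cite{lukens18} or interferometers \cite{ikuta22}, can select among complete sets of time-bin MUBs. For frequency bins, electro-optic mixing has enabled Fourier gates \cite{lu22a} and state reconstruction \cite{lu22b,nguyen26}. The multi-output quantum pulse gate (mQPG) \cite{serino23} moves all programming to a classical pump. It can sort any frequency-bin basis, but its standard operation takes $d^2$ pump bins \cite{folge24}, as does a recently proposed cavity version with near-unit efficiency \cite{chen25}. Serino \emph{et al.} \cite{serino25} reduced this number to $2d-1$ with their ``fancy'' frequency bin (FFB) scheme, which they demonstrated in $d=3$ and $5$. In prime dimensions, that scheme reaches $d$ of the $d+1$ MUBs, and these do not determine the input state. To our knowledge, no mQPG scheme has combined a complete set with subquadratic pump scaling.

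In this work, we obtain both. We first prove that the FFB geometry cannot sort a complete set for $d\geq3$. We then remove the obstruction in two ways, with a static phase mask or with unevenly spaced bins and channels. In each case the hardware is fixed, only the pump changes between bases, and each basis is sorted without cross-talk in the transfer-function model of Ref.~\cite{serino25}. Finally, we show that the unmodified FFB device can perform asymptotically optimal tomography in every dimension, and we extend its operation to arbitrary gain. All results are analytical.

\section{The multi-output quantum pulse gate}
\label{sec:model}
The mQPG is a sum-frequency process in which the input and the pump travel at the same group velocity \cite{eckstein11,serino23}. To first order in the pump amplitude, its transfer function is $\alpha(\nu_\mathrm{out}-\nu_\mathrm{in})\Phi(\nu_\mathrm{out})$, where $\alpha$ is the pump spectrum and $\Phi$ the phase-matching function. We measure all frequencies from their carriers and place them on a grid of spacing $\Delta$.

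The alphabet consists of $d$ bins $\ket{x}$ with spectra $h(\nu-x\Delta)$, where $x\in X\subset\mathbb Z$ and $h$ vanishes for $|\nu|>\Delta/2$. The function $\Phi$ has identical peaks at $y\Delta$, with $y\in Y\subset\mathbb Z$, and channel $y$ collects the light within $u$ of its peak. The pump is a comb with offset $\delta$,
\begin{equation}
\alpha(\nu)=\sum_n a_n\,g(\nu-n\Delta-\delta),
\end{equation}
where $g$ vanishes for $|\nu|>w$. We call the number of nonzero $a_n$ the number of \emph{pump bins}. The \emph{span} is the length, in grid slots, of the band used by all settings together.

At the output frequency $y\Delta+\nu$, with $|\nu|\leq u$, pump bin $n$ converts only input frequencies within $u+w$ of $(y-n)\Delta-\delta$. If $|\delta|+u+w\leq\Delta/2$, these belong to bin $y-n$ alone. An input $\sum_x\psi_x\ket{x}$ then produces the amplitude $\Phi(y\Delta+\nu)\,(g*h)(\nu-\delta)\sum_xa_{y-x}\psi_x$. The click probability in channel $y$ is therefore
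\begin{equation}
p_y=\epsilon\,|\braket{r_y}{\psi}|^2,\qquad \bra{r_y}=\sum_{x\in X}a_{y-x}\bra{x},
\label{eq:rows}
\end{equation}
with $\epsilon$ independent of $y$ and $\psi$. This holds for any peak width.

We say that a pump \emph{sorts} an orthonormal basis if every nonzero $\ket{r_y}$ is proportional to a basis vector and $\sum_y\ketbra{r_y}$ is proportional to the identity. The total click probability is then independent of the input, and the measurement conditioned on a click is exactly the desired one. A setting that projects onto only one basis vector does not meet this requirement.

The FFB scheme takes $X=Y=\{0,\dots,d-1\}$ and $\delta=0$. With $\omega=e^{2\pi i/d}$, the basis it misses is the Fourier basis
\begin{equation}
\bra{f_m}=d^{-1/2}\sum_{k=0}^{d-1}\omega^{-mk}\bra{k}.
\end{equation}
For this alphabet, sorting the Fourier basis takes at least $d^2-d+1$ pump bins, wherever the channels are placed on the grid. Indeed, a channel that projects onto $f_m$ needs $d$ consecutive nonzero amplitudes with $a_{n+1}/a_n=\omega^m$. Two such windows with different $m$ can share at most one bin, so $d$ of them cover at least $(d-1)^2+d$ bins.

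Choosing a different complete set does not help. In Supplementary Section~S1 we prove that, for $d\geq3$, the bases sorted by $d$ adjacent channels on $d$ adjacent bins never contain a complete set of MUBs. Something other than the pump must therefore change, although the change can be made once and for all.

\section{Mode-sorting schemes}
\label{sec:schemes}
Our first scheme places a static phase mask before the waveguide. The mask leaves the lower half of bin $x$ unchanged and multiplies its upper half by a phase $\chi_x$. We require $u+w\leq\Delta/4$. By the argument leading to Eq.~\eqref{eq:rows}, a pump with $\delta=+\Delta/4$ addresses only the lower halves and gives the same rows as before. A pump with $\delta=-\Delta/4$ addresses only the upper halves and gives
\begin{equation}
\bra{r_y}=\sum_xa_{y-x}\,\chi_x\bra{x}.
\end{equation}
The pump offset thus switches the mask on and off, with no active element in the path of the photon.

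Let $d$ be an odd prime, and keep $X=Y=\{0,\dots,d-1\}$. The standard complete set \cite{wootters89} consists of the bin basis and the $d$ bases
\begin{equation}
\bra{b,m}=d^{-1/2}\sum_k\omega^{bk^2+mk}\bra{k},\qquad b,m\in\mathbb Z_d,
\end{equation}
where $b$ labels the basis. With the mask off, a single pump bin $a_0=\sqrt d$ sorts the bin basis. The chirp $a_n=\omega^{bn^2}$, $|n|<d$, gives
\begin{equation}
\bra{r_j}=\sqrt d\,\omega^{bj^2}\bra{b,-2bj},
\label{eq:chirp}
\end{equation}
and so sorts basis $b$ whenever $b\neq0$. These are the known circulant MUBs \cite{combescure09,serino25}. Now choose $\chi_k=\omega^{-k^2}$ and apply the chirp $b=1$ with the mask on. Since $(j-k)^2-k^2=j^2-2jk$, as in Bluestein's algorithm \cite{bluestein70}, we find
\begin{equation}
\bra{r_j}=\sqrt d\,\omega^{j^2}\bra{0,-2j},
\label{eq:missing}
\end{equation}
which is the missing basis. All $d+1$ MUBs are thus sorted by the same $d$ channels, with at most $2d-1$ pump bins and within the span of the FFB pump.

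This number is optimal for $d$ channels, for any $X$, $Y$ and mask. The vectors of a basis unbiased to the bins have no vanishing component, so $a_{y-x}\neq0$ for all $x\in X$ and $y\in Y$. Two sets of $d$ integers have at least $2d-1$ distinct differences.

To reach all prime powers $d=p^r$, we space the bins unevenly. We identify each element $k$ of the field $\mathbb F_d$ with its digits $k_i\in\{0,\dots,p-1\}$ in a fixed basis $\beta_0,\dots,\beta_{r-1}$ over $\mathbb F_p$. Both bin $k$ and channel $k$ are placed at
\begin{equation}
x(k)=\sum_{i=0}^{r-1}k_i\,(2p-1)^i .
\label{eq:grid}
\end{equation}
This is the Kronecker substitution familiar from polynomial multiplication. The differences $x(j)-x(k)$ fill $N=(2p-1)^r$ consecutive slots, and each determines the integer digit differences $j_i-k_i$ uniquely. A pump with $N$ bins can therefore realize any function of these differences. Note that $N<2^rd$ and $N\leq d^{\log_23}<d^{1.585}$.

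For odd $p$, we replace $\omega^t$ by $\xi(t)=e^{2\pi i\,\mathrm{tr}(t)/p}$, where $\mathrm{tr}$ is the field trace. The bases $\bra{b,m}$ with $b,m\in\mathbb F_d$ again form a complete set with the bin basis \cite{wootters89}. Equations~\eqref{eq:chirp} and \eqref{eq:missing} hold for the pumps $\xi(b(j-k)^2)$ and the mask $\xi(-k^2)$. The complete set is thus sorted with $N$ pump bins and $d$ channels.

For $p=2$, no mask is needed. We use the complete set \cite{calderbank97} formed by the bin basis and
\begin{equation}
\bra{R,m}=d^{-1/2}\sum_{k\in\{0,1\}^r}i^{\,k^TRk}(-1)^{m\cdot k}\bra{k}.
\end{equation}
Here $R$ runs over the $d$ symmetric binary matrices with entries $\mathrm{tr}(b\beta_i\beta_l)$, $b\in\mathbb F_d$, and $k^TRk$ is evaluated over the integers. Unbiasedness follows because the difference of any two of these matrices is invertible modulo 2.

For each $R$, there is a diagonal binary matrix $E$ such that $R+E$ is invertible modulo 2. To see this, note that $\det(R+E)$ is a multilinear polynomial in the $E_{ii}$ in which their full product has coefficient 1, so it cannot vanish on all of $\mathbb F_2^r$. We assign to the digit difference $t=j-k\in\{-1,0,1\}^r$ the pump amplitude
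\begin{equation}
a(t)=i^{\,t^T(R+E)t+\sum_iE_{ii}t_i}.
\end{equation}
Because $k_i^2=k_i$, the part of the exponent that depends on $k$ is $k^TRk-2j^T(R+E)k$. Row $j$ is therefore $\sqrt d\bra{R,(R+E)j}$ up to a phase, and the basis is sorted with $3^r$ pump bins. For $r=1$, this covers the remaining prime $d=2$. Table~\ref{tab:four} gives the pumps for $d=4$.

\begin{table}
\centering
\begin{tabular}{l|rrrrrrrrr}
\toprule
Rows of $R$ & $a_{-4}$&$a_{-3}$&$a_{-2}$&$a_{-1}$&$a_0$&$a_1$&$a_2$&$a_3$&$a_4$\\
\midrule
(bin basis) &0&0&0&0&2&0&0&0&0\\
$00,\,00$ &1&1&$-1$&1&1&$-1$&$-1$&$-1$&1\\
$10,\,01$ &$-1$&$i$&$-1$&$i$&1&$i$&$-1$&$i$&$-1$\\
$01,\,11$ &$-i$&$i$&$-i$&1&1&1&$-i$&$i$&$-i$\\
$11,\,10$ &$-i$&1&$-i$&$i$&1&$i$&$-i$&1&$-i$\\
\bottomrule
\end{tabular}
\caption{Pumps that sort all five MUBs in $d=4$ without a mask, for $X=Y=\{0,1,3,4\}$.}
\label{tab:four}
\end{table}

For odd $p$, the mask can be traded for additional channels, as we show in Supplementary Section~S2. In $d=p^2$, a complete set is then sorted with fewer than $4d$ pump bins. For general $r$, the whole pump fits in a span of $p^2N$, which is $d^{1+o(1)}$ when both $p$ and $r$ grow.

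\section{Results and discussion}
Table~\ref{tab:results} compares these schemes with earlier ones. In prime dimensions, the complete set now takes the same number of pump bins as the incomplete FFB set, where it previously took $d^2$.

\begin{table}
\centering
\begin{tabular}{lllccc}
\toprule
Dimension & Mask & Measurement & Pump bins & Span & Channels\\
\midrule
prime \cite{folge24,serino25} & no & $d+1$ MUBs & $d^2$ & $d^2$ & $d$\\
prime \cite{serino25} & no & $d$ MUBs & $2d-1$ & $2d-1$ & $d$\\
\midrule
odd prime & yes & $d+1$ MUBs & $2d-1$ & $2d-1$ & $d$\\
$p^r$, $p$ odd & yes & $d+1$ MUBs & $N$ & $N$ & $d$\\
$2^r$ & no & $d+1$ MUBs & $3^r$ & $3^r$ & $d$\\
$p^2$, $p$ odd & no & $d+1$ MUBs & $4d$ & $4d^{3/2}$ & $d^{3/2}$\\
$p^r$, $p$ odd & no & $d+1$ MUBs & $p^2N$ & $p^2N$ & $p^2d$\\
any & yes & 2-design & $2d-1$ & $2d-1$ & $d$\\
any & no & tomography, Eq.~\eqref{eq:mse} & $2d-1$ & $2d-1$ & $d$\\
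\bottomrule
\end{tabular}
\caption{Upper bounds on the resources of earlier schemes (top) and of this work (bottom), with $N=(2p-1)^r$. Every setting sorts a full orthonormal basis.}
\label{tab:results}
\end{table}

The last two rows apply to every $d\geq2$, including dimensions such as $d=6$ that are not prime powers. With the mask, $2d-1$ pump bins sort a family of $O(d)$ bases that form a weighted 2-design (Supplementary Section~S3). Such designs are known to match complete sets of MUBs in tomography \cite{roy07,mcconnell07}. For $M$ detected photons, they give the mean squared Hilbert--Schmidt error
\begin{equation}
\mathcal E_\mathrm{opt}=\frac{d^2+d-1-\Tr\rho^2}{M}.
\label{eq:opt}
\end{equation}
This is the lowest error, averaged over unitary rotations of the state $\rho$, that any fixed single-copy measurement with unbiased linear reconstruction can achieve \cite{scott06}.

Nearly the same performance is possible with no change to the FFB hardware. We use each circulant pump both with and without the phase ramp $e^{i\pi n/d}$. The two families are blind to different operators, and together they determine the state. For odd prime $d$, this means adding $d-1$ ramped copies to the $d$ settings of Ref.~\cite{serino25}. In every dimension, the averaged error is exactly
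\begin{equation}
\mathcal E=\frac{(d-1)^2+2dH_{d-1}+1/d-\Tr\rho^2}{M},\qquad H_{d-1}=\sum_{s=1}^{d-1}\frac1s .
\label{eq:mse}
\end{equation}
It satisfies $\mathcal E<1.3\,\mathcal E_\mathrm{opt}$ for all $d$, and $\mathcal E/\mathcal E_\mathrm{opt}=1+O(\log d/d)$. The lack of tomographic completeness noted in Ref.~\cite{serino25} is thus a property of the $d$ bases used there, and the device itself does not share it.

At higher gain, the pump also converts output light back into the empty bins around the alphabet, which can couple the channels. In Supplementary Section~S4, we cancel this coupling for every FFB setting, with or without the mask, by extending the pump to a span of $9d-3$. In the coupled-mode model given there, the basis is then sorted exactly at any gain. The efficiency is $\eta_0/3$ for all $d$, where $\eta_0$ is that of a single-output gate acting on one bin. The same model gives $\eta_0/d$ for the standard $d^2$-bin pump.

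Two of our schemes fit the five-channel setup of Ref.~\cite{serino25} as it stands. Tomography needs only new pump phases. The complete set in $d=4$ uses the nine pump bins of the five-dimensional FFB scheme, with the central input bin left empty and the central channel ignored. The mask is more demanding. For the reported spacing $\Delta=500$~GHz and peak width of about 30~GHz, a window $u=30$~GHz allows pump bins of full width $2w=190$~GHz. Such a window requires a high-resolution spectrograph or a static periodic output filter.

The mask has two further costs. First, only half of each bin is addressed, so $\eta_0\leq1/2$ for symmetric bins. Second, different bases probe different halves, and a QKD security proof would have to account for an adversary who alters the bin shape. The mask-free schemes have neither drawback, since all their settings probe the same part of each bin. None of our schemes removes errors caused by the readout spectrograph or by timing drifts.

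\section{Conclusion}
We showed that an mQPG can sort a complete set of MUBs with $2d-1$ pump bins in every prime dimension, which is the minimum for $d$ channels and a set containing the bin basis. The only additions to the FFB scheme are a static phase mask and a narrow output window. Uneven bin spacing gives subquadratic scaling in all prime-power dimensions, and linear scaling of the number of pump bins without a mask when $d$ is the square of a prime. The existing device also supports asymptotically optimal tomography in every dimension. It remains open whether a linear span suffices for complete sets in all prime-power dimensions, and whether uneven spacing can replace the mask when $d$ is prime.

\begin{backmatter}
\bmsection{Data availability}
No experimental or simulated data were generated for this work.
\end{backmatter}

\section*{Supplementary Material}

\subsection*{S1. Bases accessible to the FFB scheme}
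We use the inner product $(A|B)=\Tr A^\dagger B$ on operators. An orthonormal basis $\{v_j\}$ defines the orthogonal projector
\begin{equation}
\mathcal D(A)=\sum_j\bra{v_j}A\ket{v_j}\ketbra{v_j}.
\end{equation}
A family of bases chosen with given probabilities defines the average $\mathcal F$ of these projectors, which we restrict to traceless operators. The family is a weighted 2-design precisely when $\mathcal F=\mathrm{Id}/(d+1)$ \cite{scott06,roy07}. A complete set of MUBs with equal weights has this property. We also need the truncated shifts $S_s=\sum_k\ketbra{k+s}{k}$, with both indices in $\{0,\dots,d-1\}$. They are mutually orthogonal and satisfy $(S_s|S_s)=d-|s|$.

Suppose that an FFB pump sorts a basis. The condition $\braket{r_{j+1}}{r_{l+1}}=\braket{r_j}{r_l}$ for $0\leq j,l\leq d-2$ reads
\begin{equation}
a_{j+1}a_{l+1}^*=a_{j+1-d}\,a_{l+1-d}^*.
\end{equation}
Hence there is a phase $z$ such that
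\begin{equation}
a_n=z\,a_{n-d},\qquad 1\leq n\leq d-1.
\label{eq:twist}
\end{equation}
This recovers the classical fact that a unitary Toeplitz matrix is a circulant up to a phase twist (see, e.g., Ref.~\cite{farenick96}).

Let $W=S_{-1}+zS_{d-1}$. Equation~\eqref{eq:twist} gives $\bra{r_j}W=\bra{r_{j+1}}$ for $j<d-1$ and $\bra{r_{d-1}}W=z\bra{r_0}$. Thus $\mathcal D(W)=0$, and $\mathcal D(S_{-1})$ and $\mathcal D(S_{d-1})$ have equal norms. Averaging over any family of FFB bases, we obtain
\begin{equation}
(S_{-1}|\mathcal F|S_{-1})=(S_{d-1}|\mathcal F|S_{d-1}).
\end{equation}
For a 2-design, the two sides would be $(d-1)/(d+1)$ and $1/(d+1)$. For $d\geq3$, the FFB scheme therefore sorts no weighted 2-design, and in particular no complete set of MUBs.

\subsection*{S2. Dimensional scalability without a mask}
Let $d=p^r$ with $p$ odd, and keep the input bins at the positions of Eq.~\eqref{eq:grid}. We repeat the channel pattern in several blocks, placing channel $(c,j)$ at $cN+x(j)$. This channel sees only the $N$ pump slots centered at $cN$, so the blocks can be programmed independently. The channels of a dark block do not click.

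\emph{Squares of primes.} Let $r=2$ and $\zeta=e^{2\pi i/p}$. We regard $j$, $k$ and $t=j-k$ as vectors in $\mathbb F_p^2$ and use $p$ blocks. The complete set is of the stabilizer type \cite{calderbank97}. We choose it so that the bases needing many blocks have sparse vectors.

Fix $\gamma\in\mathbb F_p$ such that $-\gamma$ is a nonsquare, and consider all symmetric $2\times2$ matrices $R$ with $\det R=\gamma$. There are $p(p-1)$ of them, because $R_{11}R_{22}=\gamma+R_{12}^2\neq0$ has $p-1$ solutions for each $R_{12}$. The discriminant of the form $q^TRq$ is a nonsquare, so $q^TRq\neq0$ for all $q\neq0$. The pump $\zeta^{t^TRt}$ in block 0 gives the rows
\begin{equation}
\bra{r_{0,j}}=\zeta^{j^TRj}\sum_k\zeta^{k^TRk-2j^TRk}\bra{k}.
\end{equation}
They sort a basis because $R$ is invertible. This takes $(2p-1)^2<4d$ pump bins.

Next, choose a nonzero vector $q$ in each of the $p+1$ directions of $\mathbb F_p^2$. In block $c$, set the amplitude to $\zeta^{cs}$ if $t=sq$ with $s\in\mathbb F_p$, and to zero otherwise. Then
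\begin{equation}
\bra{r_{c,j}}=\sum_{s\in\mathbb F_p}\zeta^{cs}\bra{j-sq}.
\end{equation}
These rows are the Fourier vectors on the $p$ lines parallel to $q$. Each occurs $p$ times with the same norm, so they sort a basis. Two of these line bases are the row and column bases used for spatial modes in Ref.~\cite{lib24}. Each nonzero $t$ occupies at most four slots per block and $t=0$ occupies one, so the pump has at most $p(4p-3)<4d$ bins. The span is $p(2p-1)^2<4d^{3/2}$.

We now have $p(p-1)+p+1=d+1$ bases, and must check that normalized vectors from different bases have overlaps of modulus $1/p$.
\begin{itemize}
\item Two lines with different directions meet in one point, which gives $1/p$.
\item A line vector and a quadratic vector give $p^{-3/2}$ times a Gauss sum with leading coefficient $\pm q^TRq\neq0$. Its modulus is $\sqrt p$.
\item Two quadratic vectors give $p^{-2}$ times a two-dimensional Gauss sum, of modulus $p$ if $R'-R$ is invertible. If it were singular, we could write $R'-R=\mu\ell\ell^T$ with $\mu\neq0$ and $\ell\neq0$. For $q=(\ell_2,-\ell_1)^T$, this gives $\det R'=\det R+\mu\,q^TRq\neq\gamma$, a contradiction.
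\end{itemize}

\emph{General odd prime powers.} Let $Q_b(k)=k^{p+1}+bk^2$ for $b\in\mathbb F_d$. The bases with bras $d^{-1/2}\sum_k\xi(Q_b(k)+mk)\bra{k}$ differ from the standard ones by a common diagonal unitary. Together with the bin basis, they therefore form a complete set. Using $\mathrm{tr}(jk^p)=\mathrm{tr}(j^{1/p}k)$, we find
\begin{equation}
\xi(Q_b(j-k))=\xi\big(Q_b(j)+Q_b(k)-L_b(j)k\big),\qquad L_b(j)=j^p+j^{1/p}+2bj .
\end{equation}
The map $L_b$ is linear over $\mathbb F_p$. Its kernel consists of roots of $j^{p^2}+2b^pj^p+j$, so it has $K_b\leq p^2$ elements. Bounding kernels by a polynomial degree in this way is standard for scattered subspaces \cite{blokhuis00}.

The image of $L_b$ has $K_b$ cosets, with representatives $\mu_c$. We light $K_b$ of $p^2$ blocks, giving block $c$ the amplitudes $\xi(Q_b(t)+\mu_ct)$. Channel $(c,j)$ then projects onto the vector $m=-L_b(j)-\mu_c$ of basis $b$. Each $m$ occurs exactly $K_b$ times, so the basis is sorted. A single pump bin sorts the bin basis. The span is
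\begin{equation}
p^2(2p-1)^r<d^{\,1+2/r+1/\log_2p}.
\end{equation}

\subsection*{S3. Tomography in every dimension}
Let $X=Y=\{0,\dots,d-1\}$, with any $d\geq2$. For arbitrary phases $\varphi_m$, the pump
\begin{equation}
a_n=d^{-1/2}\sum_{m=0}^{d-1}e^{i\varphi_m}\omega^{mn},\qquad |n|<d,
\label{eq:circ}
\end{equation}
gives $\bra{r_j}=\sqrt d\bra{v_j}$, where the $\bra{v_j}=d^{-1/2}\sum_me^{i\varphi_m}\omega^{mj}\bra{f_m}$ are orthonormal. Adapting the constructions of Refs.~\cite{roy07,mcconnell07}, we take an odd prime $P$ with $d\leq P<2d$ and use the $2P$ settings
\begin{equation}
\varphi_m=\frac{2\pi cm^2}{P}+\frac{\pi\tau m}{d},\qquad c\in\mathbb Z_P,\quad\tau\in\{0,1\},
\end{equation}
with equal probability.

With $\sigma=m-m'-l+l'$, the sum over $j$ gives
\begin{equation}
\bra{f_l}\mathcal D\big(\ketbra{f_m}{f_{m'}}\big)\ket{f_{l'}}=\frac1d\,e^{i(\varphi_m-\varphi_{m'}-\varphi_l+\varphi_{l'})}
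\end{equation}
if $\sigma\in\{0,\pm d\}$, and zero otherwise. Averaging over $\tau$ removes $\sigma=\pm d$. For $\sigma=0$, we have $m^2-m'^2-l^2+l'^2=2(m-m')(m-l)$. Averaging over $c$ therefore leaves only $m=m'$ or $m=l$. On traceless operators, the average projector is thus
\begin{equation}
\overline{\mathcal D}=\frac1d\,(\mathrm{Id}-\mathcal D_f),
\label{eq:avg}
\end{equation}
where $\mathcal D_f$ belongs to the Fourier basis. For odd prime $d$, the $d$ FFB bases of Section~\ref{sec:schemes} also satisfy Eq.~\eqref{eq:avg}, because the Fourier basis completes them.

With the mask $\chi_k=e^{-i\pi k^2/d}$ switched on, the pump $a_n=e^{i\pi n^2/d}$ gives $\bra{r_j}=\sqrt d\,e^{i\pi j^2/d}\bra{f_j}$. Choosing this setting with probability $1/(d+1)$, and the family above otherwise, yields $\mathcal F=\mathrm{Id}/(d+1)$. This is the 2-design of Table~\ref{tab:results}.

Without the mask, we use the phase ramp instead. The traceless operators diagonal in the Fourier basis are spanned by the cyclic shifts $S_s+S_{s-d}$, $1\leq s\leq d-1$, which are orthogonal with squared norm $d$. Multiplying the pump by $e^{i\pi n/d}$ conjugates each $\mathcal D$ by the unitary $\mathrm{diag}(e^{i\pi k/d})$. This turns the cyclic shifts into $S_s-S_{s-d}$, up to phases. When the ramp is applied with probability $1/2$, the cross terms cancel, and Eq.~\eqref{eq:avg} gives
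\begin{equation}
\mathcal F=\frac1d\,\mathrm{Id}-\frac1{d^2}\sum_{0<|s|<d}|S_s)(S_s| .
\end{equation}
The eigenvalue is $|s|/d^2$ on $S_s$ and $1/d$ on the remaining $(d-1)^2$ dimensions. Hence $\mathcal F$ is invertible, with
\begin{equation}
\mathcal F^{-1}(A)=dA+\sum_{0<|s|<d}\frac d{|s|}(S_s|A)\,S_s,\qquad \Tr\mathcal F^{-1}=d(d-1)^2+2d^2H_{d-1}.
\end{equation}

Let the setting be drawn independently for each photon. All settings have the same click probability. A click with outcome $v$ defines $A_v=\ketbra{v}-\mathbb 1/d$, whose expectation is $\mathcal F(\rho-\mathbb 1/d)$. The sample mean of $\mathbb 1/d+\mathcal F^{-1}(A_v)$ is therefore an unbiased estimate of $\rho$. Its mean squared error for one click is
\begin{equation}
\big\langle\|\mathcal F^{-1}(A_v)\|^2\big\rangle-\Tr\rho^2+1/d .
\end{equation}
Averaging over unitary rotations of $\rho$ makes all outcomes of a basis equally likely. Since $\sum_j|A_{v_j})(A_{v_j}|=\mathcal D$ on traceless operators, the first term becomes $d^{-1}\Tr\mathcal F^{-1}$. Dividing by $M$ gives Eq.~\eqref{eq:mse}.

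Comparing with Eq.~\eqref{eq:opt}, we obtain
\begin{equation}
\frac{\mathcal E}{\mathcal E_\mathrm{opt}}-1\leq\frac{d(2H_{d-1}-3)+2+1/d}{d^2+d-2}.
\end{equation}
For $d=2,\dots,9$, the right side equals $0.125$, $0.233$, $0.273$, $0.287$, $0.289$, $0.286$, $0.280$ and $0.273$ to three decimals. For $d\geq10$, the inequality $H_{d-1}<\ln d+0.58$ bounds it by $(2\ln d-1.84)/d+2.1/d^2$. This expression is below $0.3$ at $d=10$ and decreases to zero thereafter.

\subsection*{S4. Operation at arbitrary gain}
We use the coupled-mode equations of a pulse gate with an undepleted pump \cite{reddy13}. We assume that the bins remain spectrally resolved, so that only resonant couplings to the $d$ channels are kept, and that group-velocity matching extends over all input bins, occupied or not. Let $A_k$, $k\in\mathbb Z$, and $B_j$ be the envelopes of the input bins and output channels. With $T_{jk}=a_{y_j-k}$, where $y_j$ is the position of channel $j$,
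\begin{equation}
\partial_zA_k=-i\kappa\tilde g^*(t)\sum_jT_{jk}^*B_j,\qquad
(\partial_z+\varsigma\,\partial_t)B_j=-i\kappa\tilde g(t)\sum_kT_{jk}A_k .
\end{equation}
Here $\tilde g$ is the temporal envelope of one pump bin, $\kappa$ the coupling and $\varsigma$ the walk-off of the output. With the mask, $A_k$ describes the addressed half of bin $k$.

Suppose that $TT^\dagger=\lambda\mathbb 1$. Each pair $\big(\lambda^{-1/2}(TA)_j,\,B_j\big)$ then obeys the equations of an independent single-output gate with coupling $\kappa\sqrt\lambda$. All occupied bins have the same envelope, so linearity gives
\begin{equation}
p_j=\frac{\eta_0}{\lambda}\,|\braket{r_j}{\psi}|^2 .
\label{eq:gain}
\end{equation}
The efficiency $\eta_0$ of that single gate contains all time-ordering effects and is the same for every channel.

For adjacent channels, the condition $TT^\dagger=\lambda\mathbb 1$ requires the pump autocorrelation to vanish at lags $1,\dots,d-1$. We enforce this without changing the amplitudes at $|n|<d$, by adding a complementary sequence in the spirit of Golay \cite{golay61}. By Eq.~\eqref{eq:twist}, every FFB pump normalized to $\braket{r_j}=d$ is a linear phase ramp times a sequence of the form \eqref{eq:circ}. A ramp does not affect zeros of the autocorrelation. It thus suffices to treat Eq.~\eqref{eq:circ}, whose periodic extension we call $c_n$.

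Let $\Lambda_n=\max(0,1-|n|/d)$. The Fej\'er kernel $F(\theta)=\sum_n\Lambda_ne^{in\theta}$ is nonnegative and satisfies $\sum_{m=0}^{d-1}F(\theta+2\pi m/d)=d$. Therefore
\begin{equation}
U(\theta)=\sum_n\Lambda_nc_ne^{in\theta}=d^{-1/2}\sum_me^{i\varphi_m}F(\theta+2\pi m/d)
\end{equation}
obeys $|U|\leq\sqrt d$. The Fej\'er--Riesz theorem states that a nonnegative trigonometric polynomial of degree $L$ is the squared modulus of a polynomial of degree at most $L$ in $e^{i\theta}$. Applied to $d-|U|^2$, it provides $V(\theta)$, with frequencies $|n|\leq d-1$, such that $|U|^2+|V|^2=d$. We choose the pump
\begin{equation}
\sum_na_ne^{in\theta}=(1+2\cos d\theta)\big[U(\theta)+e^{i(5d-2)\theta}V(\theta)\big].
\end{equation}

The first part occupies $|n|\leq2d-1$. It equals $c_n$ for $|n|<d$, because $\Lambda_{n-d}+\Lambda_n+\Lambda_{n+d}=1$ there. The second part occupies $3d-1\leq n\leq7d-3$. The rows $\bra{r_j}$ are thus unchanged, and the span is $9d-3$.

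The two parts are at least $d$ slots apart, so their cross-correlation vanishes at lags below $d$. The sum of their autocorrelations has the generating function
\begin{equation}
(1+2\cos d\theta)^2\big(|U|^2+|V|^2\big)=d\,(3+4\cos d\theta+2\cos2d\theta).
\end{equation}
Hence $TT^\dagger=3d\,\mathbb 1$. Equation~\eqref{eq:gain} then gives $p_j=(\eta_0/3)\,|\braket{v_j}{\psi}|^2$ at any gain.

For comparison, the standard pump for a unitary matrix $O$ has $y_j=jd$ and $a_{jd-k}=O_{jk}$, with $0\leq j,k<d$. Orthonormality of the rows of $O$ gives $TT^\dagger=d\,\mathbb 1$, while $\braket{r_j}=1$. Its efficiency in this model is therefore $\eta_0/d$.

\begin{thebibliography}{99}
\bibitem{sheridan10} L. Sheridan and V. Scarani, ``Security proof for quantum key distribution using qudit systems,'' Phys. Rev. A \textbf{82}, 030301(R) (2010).
\bibitem{wootters89} W. K. Wootters and B. D. Fields, ``Optimal state-determination by mutually unbiased measurements,'' Ann. Phys. \textbf{191}, 363 (1989).
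\bibitem{scott06} A. J. Scott, ``Tight informationally complete quantum measurements,'' J. Phys. A \textbf{39}, 13507 (2006).
\bibitem{brecht15} B. Brecht, D. V. Reddy, C. Silberhorn, and M. G. Raymer, ``Photon temporal modes: a complete framework for quantum information science,'' Phys. Rev. X \textbf{5}, 041017 (2015).
\bibitem{lukens18} J. M. Lukens, N. T. Islam, C. C. W. Lim, and D. J. Gauthier, ``Reconfigurable generation and measurement of mutually unbiased bases for time-bin qudits,'' arXiv:1801.10450 (2018).
\bibitem{ikuta22} T. Ikuta \emph{et al.}, ``Scalable implementation of $(d+1)$ mutually unbiased bases for $d$-dimensional quantum key distribution,'' arXiv:2204.02691 (2022).
\bibitem{lu22a} H.-H. Lu \emph{et al.}, ``High-dimensional discrete Fourier transform gates with the quantum frequency processor,'' arXiv:2201.10973 (2022).
\bibitem{lu22b} H.-H. Lu \emph{et al.}, ``Bayesian tomography of high-dimensional on-chip biphoton frequency combs with randomized measurements,'' arXiv:2108.04124 (2021).
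\bibitem{nguyen26} H. H. Nguyen \emph{et al.}, ``Opportunistic full reconstruction of 100-dimensional frequency-bin quantum states,'' arXiv:2610.03496 (2026).
\bibitem{serino23} L. Serino \emph{et al.}, ``Realization of a multi-output quantum pulse gate for decoding high-dimensional temporal modes of single-photon states,'' PRX Quantum \textbf{4}, 020306 (2023).
\bibitem{folge24} P. Folge, M. Stefszky, B. Brecht, and C. Silberhorn, ``A scheme for fully programmable linear quantum networks based on frequency conversion,'' arXiv:2402.06786 (2024).
\bibitem{chen25} X. Chen, ``Deterministic and universal frequency-bin gate for high-dimensional quantum technologies,'' arXiv:2512.06191 (2025).
\bibitem{serino25} L. Serino, C. Eigner, B. Brecht, and C. Silberhorn, ``Programmable time-frequency mode-sorting of single photons with a multi-output quantum pulse gate,'' Opt. Express \textbf{33}, 5577; arXiv:2410.03606 (2024).
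\bibitem{eckstein11} A. Eckstein, B. Brecht, and C. Silberhorn, ``A quantum pulse gate based on spectrally engineered sum frequency generation,'' Opt. Express \textbf{19}, 13770 (2011).
\bibitem{combescure09} M. Combescure, ``Block-circulant matrices with circulant blocks, Weil sums, and mutually unbiased bases. II. The prime power case,'' J. Math. Phys. \textbf{50}, 032104 (2009).
\bibitem{bluestein70} L. Bluestein, ``A linear filtering approach to the computation of discrete Fourier transform,'' IEEE Trans. Audio Electroacoust. \textbf{18}, 451 (1970).
\bibitem{calderbank97} A. R. Calderbank, P. J. Cameron, W. M. Kantor, and J. J. Seidel, ``$\mathbb Z_4$-Kerdock codes, orthogonal spreads, and extremal Euclidean line-sets,'' Proc. London Math. Soc. \textbf{75}, 436 (1997).
\bibitem{roy07} A. Roy and A. J. Scott, ``Weighted complex projective 2-designs from bases: optimal state determination by orthogonal measurements,'' J. Math. Phys. \textbf{48}, 072110 (2007).
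\bibitem{mcconnell07} G. McConnell and D. Gross, ``Efficient 2-designs from bases exist,'' arXiv:0710.1502 (2007).
\bibitem{farenick96} D. R. Farenick, M. Krupnik, N. Krupnik, and W. Y. Lee, ``Normal Toeplitz matrices,'' SIAM J. Matrix Anal. Appl. \textbf{17}, 1037 (1996).
\bibitem{lib24} O. Lib, K. Sulimany, M. Ara\'ujo, M. Ben-Or, and Y. Bromberg, ``High-dimensional quantum key distribution using a multi-plane light converter,'' arXiv:2403.04210 (2024).
\bibitem{blokhuis00} A. Blokhuis and M. Lavrauw, ``Scattered spaces with respect to a spread in $PG(n,q)$,'' Geom. Dedicata \textbf{81}, 231 (2000).
\bibitem{reddy13} D. V. Reddy, M. G. Raymer, C. J. McKinstrie, L. Mejling, and K. Rottwitt, ``Temporal mode selectivity by frequency conversion in second-order nonlinear optical waveguides,'' Opt. Express \textbf{21}, 13840 (2013).
\bibitem{golay61} M. J. E. Golay, ``Complementary series,'' IRE Trans. Inf. Theory \textbf{7}, 82 (1961).
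\end{thebibliography}

\end{document}
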